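\documentclass{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\win}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for densities of automatic sequences]
{Short proofs for (logarithmic) densities of automatic sequences along primes and squares}
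\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamczewski, Drmota and M\"ullner that passes from
densities of primitive automatic sequences along a regularly varying subsequence to
logarithmic densities of all automatic sequences. Both the formula for the logarithmic density
and the criterion for the existence of the density are read off from one weak limit. We also
reprove the applications to primes and squares, including computability and rationality.
One estimate covers both cases, and only textbook results are quoted.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $a(n)$ is \emph{$k$-automatic} if a finite automaton computes it from the base-$k$
digits of $n$; see \cite{AS}. Given integers $0<n_1<n_2<\cdots$ and a letter $\alpha$, we ask
for the \emph{density} and the \emph{logarithmic density}
\[
d(a(n_\ell),\alpha)=\lim_{x\to\infty}\frac1x\sum_{\ell\le x}\ind_{[a(n_\ell)=\alpha]},
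\qquad
d_{\log}(a(n_\ell),\alpha)=\lim_{x\to\infty}\frac1{\log x}\sum_{\ell\le x}
\frac1\ell\ind_{[a(n_\ell)=\alpha]}.
\]
For $n_\ell=\ell$, Cobham \cite{Cobham} showed that the second limit always exists, and that
the first is rational when it exists. Primes and squares are much harder. Answering questions of
Gelfond \cite{Gelfond}, Mauduit and Rivat treated the sum of digits \cite{MR09,MR10}, and later
sequences of Rudin--Shapiro type \cite{MR15,MR18}. M\"ullner \cite{Mu} obtained densities along
the primes for all \emph{primitive and prolongable} sequences. These are the sequences produced
by a strongly connected automaton whose initial state is fixed by the digit $0$.

Adamczewski, Drmota and M\"ullner \cite{ADM} reduced the general problem to this class. Call the
increasing sequence $(n_\ell)$ \emph{regularly varying} if, for some $\gamma\ge1$,
\begin{equation}\label{eq:rv}
n_{\lceil\delta\ell\rceil}/n_\ell\longrightarrow\delta^\gamma\qquad(0<\delta<1).
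\end{equation}
A \emph{final component} of an automaton is a strongly connected component that no edge leaves.
The main result of \cite{ADM} is its Theorem~1.1, which we state in explicit form.

\begin{theorem}\label{th:main}
From an automaton for $a(n)$, after passing to a power of the base, one can compute finitely
many primitive and prolongable sequences $b_q$, $q\in P_0$, generated by its final components,
and weights $\omega_q>0$ of sum $1$, with the following property. Let $(n_\ell)$ be a regularly
varying sequence along which all primitive and prolongable automatic sequences have densities,
and let $\alpha$ be a letter.
\begin{itemize}
\item[(i)] The logarithmic density exists, and
$d_{\log}(a(n_\ell),\alpha)=\sum_{q\in P_0}\omega_q\,d(b_q(n_\ell),\alpha)$.
\item[(ii)] The density $d(a(n_\ell),\alpha)$ exists if and only if the numbers
$d(b_q(n_\ell),\alpha)$, $q\in P_0$, coincide. It is then their common value.
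\end{itemize}
\end{theorem}

The two applications \cite[Theorems 1.2 and 1.3]{ADM} can be stated together.

\begin{theorem}\label{th:appl}
Let $(n_\ell)$ be the sequence of primes or of squares. Then the hypothesis of
Theorem~\ref{th:main} holds, and the densities $d(b_q(n_\ell),\alpha)$ are computable. So every
$k$-automatic sequence has computable logarithmic densities along $(n_\ell)$, and the
criterion~{\rm(ii)} applies. When a density exists, it is a computable rational number in the
case of primes, and also in the case of squares if $k$ is a prime power.
\end{theorem}

The theorems are those of \cite{ADM}; our contribution is to simplify the proofs in three places.

The first is Theorem~\ref{th:main} itself. In \cite{ADM} its two parts are separate computations
with iterated limits, which rely on the inversion and representation theorems for regularly
varying functions. We rescale the index $\ell$ and observe that the indicator of
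$a(n_\ell)=\alpha$ converges weakly. Integrating against $dt/t$ gives (i), and integrating
against $dt$ gives (ii). We need neither the theory of regular variation nor the automaticity
and the logarithmic densities of the sets on which $a$ follows $b_q$.

The second is the structure of primitive sequences. The identity \eqref{eq:mult} below replaces
the induced transducers of \cite{Mu}, the determination of their period, and the classification
of the exceptional irreducible representations.

The third is the analytic estimate. For primes \cite{ADM} quotes \cite{Mu}, which adapts
\cite{MR15}, and for squares it lists the changes to be made in \cite{MR18}. We keep the two
shifts by which Mauduit and Rivat remove high and low digits. However, we make the remaining
window of digits far longer than the margins that absorb the carries, and far shorter than the
variables. Equidistribution in the window is then routine, and one application of Parseval's
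identity finishes both cases.

Several other ideas are borrowed. Words of minimal rank are used in \cite{Mu}, and
Lemma~\ref{le:structure} condenses \cite[Proposition 4.1]{ADM} by treating all components at
once. The permutation group attached to an idempotent of minimal rank is classical semigroup
theory; see \cite{BKY} for such methods in the study of substitutions. Functions that factor
across a block of zeros appear in \cite{KW,Kon}. The splitting in Lemma~\ref{le:split} is a
version of the decomposition into structured and uniform parts in \cite{Mu,BKM,MS}. The
reduction of truncated digital sums to Gowers-type averages is used by Spiegelhofer \cite{Sp}
and by M\"ullner and Shubin \cite{MS}, who obtain much stronger results for primes in several
bases. They also report a preprint claiming a full solution of Gelfond's problem on polynomials,
which we have not consulted.

\subsection{Plan of the paper}
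Sections~\ref{sec:rv}--\ref{sec:transfer} contain the whole proof of Theorem~\ref{th:main}.
The rest concerns Theorem~\ref{th:appl}. Section~\ref{sec:primitive} splits off an oscillating
part, Section~\ref{sec:sums} shows that it cancels along primes and squares, and
Section~\ref{sec:compute} evaluates what remains.

\subsection{Notation}
We write $\e(t)=\exp(2\pi it)$. The base-$k$ expansion of $n$ is $(n)_k$, and the integer
represented by a word $\bv$ is $[\bv]_k$. An automaton has a set of states $Q$, an initial state
$q_0$ and an output map $\tau$, and it reads the most significant digit first. The state reached
from $q$ by reading $\bv$ is $q\bv$, so that $a(n)=\tau(q_0(n)_k)$. Matrices are measured in the
operator norm. Implied constants may depend on the automaton.

\section{Regularly varying sequences}\label{sec:rv}

Assume \eqref{eq:rv}, and let $L_\nu$ be the least index $\ell$ with $n_\ell\ge k^\nu$.

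\begin{lemma}\label{le:rv}
As $\nu\to\infty$ we have $n_{\lceil tL_\nu\rceil}/k^\nu\to t^\gamma$ for every $t>0$, and
$L_{\nu+1}/L_\nu\to k^{1/\gamma}$.
\end{lemma}

\begin{proof}
If $\ell,\ell'\to\infty$ and $\ell'/\ell\to t\in[0,\infty]$, then $n_{\ell'}/n_\ell\to t^\gamma$.
Indeed, by symmetry we may assume $\ell'\le\ell$, and then we compare $\ell'$ with
$\lceil\delta\ell\rceil$ for $\delta\in(0,1)$ close to $t$, using monotonicity.
Since $n_{L_\nu-1}<k^\nu\le n_{L_\nu}$, this gives $n_{L_\nu}\sim k^\nu$, and hence the first
claim. It also shows that every limit point $t\in[1,\infty]$ of $L_{\nu+1}/L_\nu$ satisfies
$t^\gamma=k$.
\end{proof}

\section{A structural lemma for automatic sequences}\label{sec:structure}

We may assume that
\begin{equation}\label{eq:normal}
q_00=q_0,\qquad q00=q0\quad(q\in Q).
\end{equation}
For the first condition, start if necessary from a new copy of $q_0$ whose $0$-edge is a loop.
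For the second, replace $k$ by $k^{|Q|!}$, since the $|Q|!$-th power of any map $Q\to Q$ is
idempotent.

Choose a word $\bu$ with $|Q\bu|$ minimal; this is a finite search among the subsets of $Q$. Put
\[
\bw=(1\bu0)^{|Q|!},\qquad P=Q\bw .
\]
Then $|P|$ is minimal too, and $q\bw=q0=q$ for all $q\in P$. Cutting words into blocks of length
$|\bw|$, we see that for some $\eta\in(0,1)$
\begin{equation}\label{eq:avoid}
\text{the proportion of words of length $\lambda$ that do not contain $\bw$ is }
O(k^{-\eta\lambda}).
\end{equation}
For $q\in P$ define
\[
b_q(n)=\tau(q(n)_k),\qquad
\mathcal M_q=\{m\ge1: q_0(m)_k=q(m)_k\},\qquad
\Omega_q=\bigcup_{m\in\mathcal M_q,\ j\in\Z}\bigl(mk^j,(m+1)k^j\bigr).
\]

\begin{lemma}\label{le:structure}\leavevmode
\begin{itemize}
\item[(a)] Every word $\bv$ acts injectively on $P$. If $\bv$ contains $\bw$, then $Q\bv=P\bv$.
\item[(b)] Every $q\in P$ lies in a final component. Hence $b_q$ is primitive and prolongable.
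\item[(c)] If $m\in\mathcal M_q$ and $\nu\ge0$, then $a=b_q$ on $[mk^\nu,(m+1)k^\nu)$.
The open sets $\Omega_q$ are disjoint and cover almost all of $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By minimality, $|P\bv|=|Q\bw\bv|\ge|P|$. If $\bv$ contains $\bw$, then also $|Q\bv|\le|P|$.

(b) By (a), $\bv\bw$ permutes $P$, so a power of it fixes $q$. Thus one can return to $q$ from
every state $q\bv$.

(c) The set $\mathcal M_q$ is closed under appending digits, which gives the first claim. By (a)
the $\mathcal M_q$ are disjoint. So are the $\Omega_q$, because the intervals belonging to $m$
and $m'$ can meet only if one expansion extends the other. Again by (a), every $m$ whose
expansion contains $\bw$ lies in some $\mathcal M_q$. By \eqref{eq:avoid}, almost every positive
real number has a non-terminating expansion that begins with such an $m$.
\end{proof}

The data in Theorem~\ref{th:main} are
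\[
P_0=\{q\in P:\mathcal M_q\ne\emptyset\},\qquad
\omega_q=\frac1{\log k}\int_{\Omega_q\cap(1,k)}\frac{ds}s
=\lim_{\lambda\to\infty}\sum_{\substack{m\in\mathcal M_q\\ k^\lambda\le m<k^{\lambda+1}}}
\log_k\Bigl(1+\frac1m\Bigr).
\]
We have $q\in P_0$ exactly when the pair $(q_0,q)$ can reach the diagonal of $Q\times Q$, which
is decidable. The weights are positive on $P_0$ and add up to $1$. The finite sums increase with
$\lambda$, so each error is at most the amount by which their total falls short of $1$. Hence
the weights are computable.

\section{The transfer theorem}\label{sec:transfer}

Assume the hypothesis of Theorem~\ref{th:main} and put $d_q=d(b_q(n_\ell),\alpha)$. We compare
the following functions from $(0,\infty)$ to $[0,1]$:
\[
\chi_\nu(t)=\ind_{[a(n_{\lceil tL_\nu\rceil})=\alpha]},\qquad
\Delta(s)=\sum_{q\in P_0}d_q\ind_{\Omega_q}(s).
\]

\begin{lemma}\label{le:weak}
For every bounded interval $J\subset(0,\infty)$ we have
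$\int_J\chi_\nu(t)\,dt\to\int_J\Delta(t^\gamma)\,dt$.
\end{lemma}

\begin{proof}
First let $J=[t_1,t_2]$, where $mk^j<t_1^\gamma<t_2^\gamma<(m+1)k^j$ and $m\in\mathcal M_q$.
By Lemma~\ref{le:rv} and monotonicity, for large $\nu$ all the integers
$n_{\lceil tL_\nu\rceil}$ with $t\in J$ lie in $(mk^{j+\nu},(m+1)k^{j+\nu})$. There $a=b_q$, so
\[
\int_J\chi_\nu(t)\,dt
=\frac1{L_\nu}\sum_{t_1L_\nu<\ell\le t_2L_\nu}\ind_{[b_q(n_\ell)=\alpha]}+o(1)
\longrightarrow(t_2-t_1)d_q ,
\]
as required. By Lemma~\ref{le:structure}(c), any bounded interval is a finite union of
non-overlapping intervals of this kind, up to a set of arbitrarily small measure.
\end{proof}

\begin{proof}[Proof of (i) of Theorem~\ref{th:main}]
Approximating $1/t$ by step functions, we get from Lemmas~\ref{le:rv} and~\ref{le:weak}
\[
\sum_{L_\nu<\ell\le L_{\nu+1}}\frac1\ell\ind_{[a(n_\ell)=\alpha]}
=\int_1^{k^{1/\gamma}}\chi_\nu(t)\frac{dt}t+o(1)
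\longrightarrow\int_1^{k^{1/\gamma}}\Delta(t^\gamma)\frac{dt}t
=\frac{\log k}\gamma\sum_{q\in P_0}\omega_qd_q .
\]
Since $\log L_{\nu+1}-\log L_\nu\to(\log k)/\gamma$, summation over $\nu$ gives the claim.
\end{proof}

\begin{proof}[Proof of (ii) of Theorem~\ref{th:main}]
Suppose that $d_q=d$ for all $q\in P_0$. Then $\int_0^t\chi_\nu\to td$ by Lemma~\ref{le:weak}.
This holds uniformly for bounded $t$, as the integrals are $1$-Lipschitz in $t$. Taking
$t=x/L_\nu$, where $L_\nu\le x<L_{\nu+1}$, shows that the density is $d$.
Conversely, if the density exists and equals $d$, then $\int_J\chi_\nu\to d|J|$ for every $J$.
Choosing $J$ so that $t^\gamma\in\Omega_q$ on $J$ gives $d_q=d$.
\end{proof}

\begin{remark}
As in the proof in \cite{ADM}, the $b_q$ are defined after a change of base, say from $k_0$ to
$k=k_0^t$. The sufficiency in (ii) also holds for the sequences generated by the final
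components of the original automaton. Indeed, each $q\in P$ lies in such a component, and the
sequence generated from $q$ in base $k_0$ equals $b_q$ on every interval
$[k_0^{t\nu-1},k_0^{t\nu})$. By Lemma~\ref{le:rv} in base $k_0$, its density along $(n_\ell)$
can only be $d_q$.
\end{remark}

\section{Primitive automatic sequences}\label{sec:primitive}

Let $g(\bv)$ be the permutation $q\mapsto q\bv\bw$ of $P$, acting on the right. It ignores
leading zeros, so we may write $g(n)$ for integers $n\ge0$. By definition,
$g(\bu\bw\bv)=g(\bu)g(\bv)$ for all words $\bu,\bv$. With $D=[\bw]_k\ge1$, both $g(0)$ and
$g(D)$ are the identity.

Let $\sim$ be the smallest equivalence relation on $P$ such that
\begin{equation}\label{eq:sim}
qg(m)\sim qg(n)\qquad(q\in P,\ m\equiv n\bmod D).
\end{equation}
It can be computed by running the automaton together with the one that gives $n\bmod D$.
Appending $\bw\bv$ to $m$ and $n$ preserves their congruence, so each $g(\bv)$ permutes the
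classes. Let $\mathcal H\subset\C^P$ be the space of functions whose sum over every class is
zero. Then $(F(\bv)\phi)(q)=\phi(qg(\bv))$ defines unitary operators on $\mathcal H$, and
\begin{equation}\label{eq:mult}
F(\bu\bw\bv)=F(\bu)F(\bv).
\end{equation}
We put
\[
F_\theta(n)=\e(\theta n)F(n),\qquad
f_q(n)=\frac{\#\{q'\sim q: b_{q'}(n)=\alpha\}}{\#\{q'\sim q\}} .
\]
Call a residue class modulo $Dk^\lambda$ \emph{good} if the last $\lambda$ digits of its elements
contain $\bw$.

\begin{lemma}\label{le:split}
On a good class $f_q$ is constant, and there is $\phi\in\mathcal H$, depending only on the class
and on $\alpha$, such that $\ind_{[b_q(n)=\alpha]}=f_q(n)+(F(n)\phi)(q)$.
\end{lemma}

\begin{proof}
Let $\bv$ consist of the last $\lambda$ digits. The state $q(n)_k$ lies in $Q\bv=P\bv$, on which
$\bw$ acts injectively. So it is determined by $q(n)_k\bw=qg(n)$. Thus there is a function $\psi$
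on $P$ with $\ind_{[b_q(n)=\alpha]}=\psi(qg(n))$ for all $q\in P$ and all $n$ in the residue
class. Let $\psi_0$ be the average of $\psi$ over the classes of $\sim$. Then
$f_q(n)=\psi_0(qg(n))$, which is constant by \eqref{eq:sim}. Take $\phi=\psi-\psi_0$.
\end{proof}

\begin{lemma}\label{le:fourier}
After decreasing $\eta$, we have $\sum_{0\le n<x}F_\theta(n)\ll x^{1-\eta}$ uniformly in
$\theta\in\R$ and $x\ge1$.
\end{lemma}

\begin{proof}
Fix $\lambda_0$ so large that $k^{\lambda_0}>D$ and the relations \eqref{eq:sim} with
$m,n<k^{\lambda_0}$ generate $\sim$. Let $A(\theta)$ be the mean of $F_\theta(n)$ over
$0\le n<k^{\lambda_0}$. Suppose that $\|A(\theta)\phi\|=\|\phi\|\ne0$. By strict convexity all
the vectors $F_\theta(n)\phi$ in this mean are equal. Comparing $n=0$ and $n=D$ gives
$\e(\theta D)=1$, so $F(m)\phi=F(n)\phi$ whenever $m\equiv n\bmod D$ and $m,n<k^{\lambda_0}$.
Then $\phi$ is constant on the classes, and therefore zero, a contradiction. By compactness,
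$\kappa=\max_\theta\|A(\theta)\|<1$.

Now let $n$ be uniformly distributed in $[mk^\lambda,(m+1)k^\lambda)$. Cut its last $\lambda$
digits into blocks of length $\lambda_0+2|\bw|$ and a remainder. Mark the blocks that begin and
end with $\bw$, and let $J$ be their number. Condition on which blocks are marked and on all
digits except the middle $\lambda_0$ digits of the marked blocks. These middle parts remain
independent and uniform. By \eqref{eq:mult}, the conditional mean of $F_\theta(n)$ is a product
of unitary operators and of $J$ operators of the form $A(k^i\theta)$. So the full mean has norm
at most
\[
\E\,\kappa^J=\bigl(1-(1-\kappa)k^{-2|\bw|}\bigr)^{\lfloor\lambda/(\lambda_0+2|\bw|)\rfloor}
\ll k^{-\eta\lambda}.
\]
Finally, for an integer $x$ the range $[0,x)$ splits into such intervals, fewer than $k$ for each
$\lambda\le\log_kx$.
\end{proof}

\section{The subsequences along primes and squares}\label{sec:sums}

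We use two classical inequalities \cite[Chapter 1, Theorem 2.7, and Chapter 2, Theorem 2.5]{KN}.
By van der Corput's bound, a sum of $\e(\delta y^2+\delta'y)$ over at most $Y$ consecutive
integers is $O(Y\delta^{1/2}+\delta^{-1/2})$ for $0<\delta\le1$. By the Erd\H os--Tur\'an
inequality, the number of $y_1,\dots,y_Y\in\R/\Z$ in an arc $I$ is
$Y|I|+O(Y/H+\sum_{1\le h\le H}h^{-1}|\sum_i\e(hy_i)|)$ for any $H\ge1$.

\begin{proposition}\label{pr:sums}
There is $\sigma>0$ such that, uniformly for $\theta,x\in\R$, integers $1\le M\le N$ and complex
numbers $|\beta_m|,|\beta'_n|\le1$,
\[
\frac1M\sum_{n\le M}F_\theta(n^2)\ll M^{-\sigma},\qquad
\frac1{MN}\sum_{\substack{m\le M,\ n\le N\\ mn\le x}}\beta_m\beta'_nF_\theta(mn)\ll M^{-\sigma}.
\]
\end{proposition}

\begin{proof}
Let $S$ be either expression; we speak of \emph{squares} and \emph{products}. Expectations refer
to a uniformly chosen pair of integers $(m,n)\in[1,M]\times[1,N]$, except that for squares we
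take $N=M$ and $m=n$. We may assume that $M$ is large. Put $C=\lceil6/\eta\rceil$, let
$Z=k^\rho$ be the largest power of $k$ with $Z^{24C}\le M$, and put $W=Z^C$. Let $T$ be the power
of $k$ with $MZ^3\le TW<kMZ^3$. Then
\[
Z^6\le W\le M^{1/24},\qquad M/W\le T\le M,\qquad TZ^2\ll M/Z .
\]
It suffices to show that $\|S\|^4\ll Z^{-\eta}$.

\smallskip\noindent\emph{Step 1: two shifts.}
For $0\le r,s<Z$ put $X_{r,s}=(n+r+sTZ)^2$ for squares and $X_{r,s}=(m+sTZ)(n+r)$ for products.
Shifting the variables in the summand in this way changes $S$ by $O(1/Z)$, because the rows and
columns of the domain of summation are intervals. Average over $r$ and $s$. For fixed $(m,n)$
the coefficient of $F_\theta(X_{r,s})$ is a function of $s$ times a function of $r$, so
\[
\|S\|\le\E\|B\|+O(1/Z),
\]
where $B$ is the block matrix with $Z^{-1}F_\theta(X_{r,s})$ in row $s$ and column $r$.
By H\"older's inequality and $\|B\|^4\le\tr\bigl((B^*B)^2\bigr)$,
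\[
\|S\|^4\ll\frac1Z+\frac1{Z^4}\sum_{r,r',s,s'}\bigl|\E\tr
F_\theta(X_{r',s'})^*F_\theta(X_{r,s'})F_\theta(X_{r,s})^*F_\theta(X_{r',s})\bigr| .
\]
The terms with $r=r'$ or $s=s'$ contribute $O(1/Z)$. Exchanging $r$ with $r'$, or $s$ with $s'$,
conjugates the trace. So we may assume that $r'<r$ and $s'<s$, and shift back to $r'=s'=0$ at a
cost of $O(1/Z)$. Now
\[
X_{0,0}=X,\qquad X_{r,0}=X+U,\qquad X_{0,s}=X+Tv,\qquad X_{r,s}=X+U+Tv+Tc,
\]
where $X=mn$ and
\[
(U,v,c)=\begin{cases}
(2rm+r^2,\ 2sZn+s^2TZ^2,\ 2rsZ)&\text{for squares},\\
(rm,\ sZn,\ rsZ)&\text{for products}.
\end{cases}
\]
The four phases multiply to the constant $\e(-\theta Tc)$. It remains to prove, for fixed
$1\le r,s<Z$, that
\begin{equation}\label{eq:four}
\E\tr F(X_{0,0})^*F(X_{r,0})F(X_{r,s})^*F(X_{0,s})\ll Z^{-\eta}.
\end{equation}
Note that $Z$ divides $v$ and $c$, and that $U+Tc\ll TW/Z^2$.

\smallskip\noindent\emph{Step 2: distribution of the middle digits.}
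The \emph{window} of an integer $y$ is $\win y=\lfloor y/T\rfloor\bmod W$, viewed as a word of
$C\rho$ digits. Modulo $W$ we have $\win{X_{0,s}}\equiv\win X+v$ and
$\win{X_{r,s}}\equiv\win{X+U}+v+c$.
Take independent uniform random variables $\xi$ in the real interval $[0,W)$, $\tilde m$ in the
real interval $[0,M]$, and $\tilde n$ in $\Z/W\Z$. Define $\tilde U$ and $\tilde v$ from
$\tilde m$ and $\tilde n$ by the formulas above. We claim that the laws of
\begin{equation}\label{eq:model}
(\win X,\ \win{X+U},\ v)\qquad\text{and}\qquad
(\lfloor\xi\rfloor,\ \lfloor\xi+\tilde U/T\rfloor,\ \tilde v)
\end{equation}
in $(\Z/W\Z)^3$ differ by $O(1/Z)$ in total variation.

For any interval $I$, any residue $j$ and $1\le h\le M^{1/4}$, we have
\[
\E\Bigl[\ind_{[m\in I]}\,\e\Bigl(\frac{hX}{TW}\Bigr)\Bigm| n\equiv j\bmod W\Bigr]\ll WM^{-3/8}.
\]
For squares, put $n=j+Wy$ and use van der Corput's bound with $\delta=hW/T$. For products, the
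sum over $n$ is geometric with ratio $\e(hm/T)$, and $hm$ takes each value modulo $T$ with
probability at most $2h/T$. This gives the stronger bound
$\frac hT(1+\frac{WT}N\log M)\ll hW(\log M)/M$.

Conditionally on $n\equiv j$, the Erd\H os--Tur\'an inequality now shows that the point
$(X/(TW)\bmod1,\ m/M)$ lies in any axis-parallel rectangle of the unit square with probability
equal to the area, up to $O(M^{-1/4})$. The same holds for a convex polygon, with error
$O(M^{-1/8})$: cut the square into $\lfloor M^{1/8}\rfloor$ equal strips, and in each strip
enclose the polygon between two rectangles. Prescribing $\win X$ and $\win{X+U}$ defines a union
of $O(1)$ convex polygons, since $U$ is affine in $m$ and $U/T\ll W$. Sum over the $W^2$ pairs of
values and average over $j$. The total variation is $O(W^2M^{-1/8}+W/N)=O(1/Z)$, as claimed.
In particular, each of the four windows is uniformly distributed up to $O(1/Z)$ in total
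variation.

\smallskip\noindent\emph{Step 3: removing the other digits.}
Suppose that the first $\rho$ digits and the last $\rho$ digits of $\win y$ both contain $\bw$.
Using the first and the last occurrence, write $\win y=\bv_1\bw\bv_2\bw\bv_3$. Let $\bu$ and
$\bu'$ be the digits of $y$ above and below the window. By \eqref{eq:mult},
\[
F(y)=F^+(y)F(\win y)F^-(y),\qquad
F^+(y)=F(\bu\bv_1)F(\bv_1)^*,\quad F^-(y)=F(\bv_3)^*F(\bv_3\bu').
\]
The unitary operator $F^+(y)$ depends only on $\lfloor yZ/(TW)\rfloor$, and $F^-(y)$ depends only
on $y\bmod TZ$. By Step~2 and \eqref{eq:avoid}, this factorization applies to all four numbers in
\eqref{eq:four}, except with probability $O(Z^{-\eta})$.

We have $X_{0,0}\equiv X_{0,s}$ and $X_{r,0}\equiv X_{r,s}$ modulo $TZ$, so each of these pairs
shares its factor $F^-$. The pairs $X_{0,0},X_{r,0}$ and $X_{0,s},X_{r,s}$ have differences
$O(TW/Z^2)$. Each of them shares its factor $F^+$, unless $\win{X_{0,0}}$ or $\win{X_{0,s}}$ is
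within $O(W/Z^2)$ of a multiple of $W/Z$. This has probability $O(1/Z)$. Outside these events all
the factors $F^\pm$ cancel in the trace. Hence, with an error $O(Z^{-\eta})$, we may replace the
four numbers in \eqref{eq:four} by their windows, and then pass to the second law in
\eqref{eq:model}.

\smallskip\noindent\emph{Step 4: Parseval's identity.}
Fix $\xi$. The residues $\lfloor\xi+\tilde U/T\rfloor$ and $\tilde v$ modulo $W$ are independent.
The first takes each value with probability $O(Z^3/W)$, because $\tilde U/T$ is uniform on an
interval of length at least $M/T\gg W/Z^3$. The second takes each value with probability at most
$2sZ/W\le2Z^2/W$. On expanding the trace in an orthonormal basis, the conditional mean becomes a
sum of $O(1)$ terms
\[
\sum_{y,z\bmod W}\psi_1(y)\psi_2(z)\overline{\psi(y+z+c)},\qquad
\|\psi_1\|_2^2\ll Z^3/W,\quad\|\psi_2\|_2^2\ll Z^2/W .
\]
Here $\psi_1,\psi_2$ include the two probability distributions, and $\psi$ is a matrix entry of
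$F$ on $\{0,\dots,W-1\}$, extended periodically. By Parseval's identity, the Cauchy--Schwarz
inequality and Lemma~\ref{le:fourier}, each term has modulus at most
\[
\|\psi_1\|_2\|\psi_2\|_2\max_h\Bigl|\sum_{0\le y<W}\psi(y)\e(hy/W)\Bigr|
\ll Z^{5/2}W^{-\eta}\le Z^{-1}.
\]
This proves \eqref{eq:four}.
\end{proof}

\begin{corollary}\label{co:cancel}
If $(n_\ell)$ is the sequence of primes or of squares, then for every fixed class $j\bmod h$,
\[
\sum_{\ell\le x,\ n_\ell\equiv j\bmod h}F(n_\ell)=o(x).
\]
\end{corollary}

\begin{proof}
Additive characters detect the congruence, so it suffices to treat
$\sum_{\ell\le x}F_\theta(n_\ell)$. For squares this is done in Proposition~\ref{pr:sums}.
For primes we use Vaughan's identity \cite[Proposition 13.4]{IK}: for $n>y\ge1$,
\[
\Lambda(n)=\sum_{\substack{u\mid n\\ u\le y}}\mu(u)\log\frac nu
-\sum_{\substack{uv\mid n\\ u,v\le y}}\mu(u)\Lambda(v)
+\sum_{\substack{uv\mid n\\ u,v>y}}\mu(u)\Lambda(v).
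\]
Take $y=x^{\eta/4}$, multiply by $F_\theta(n)$ and sum over $y<n\le x$.
By Lemma~\ref{le:fourier} and additive characters, the sum of $F_\theta$ over the multiples of
any integer in any subinterval of $[1,x]$ is $O(x^{1-\eta})$. So, by partial summation, the first
two terms contribute $O(y^2x^{1-\eta}\log x)$. The third contributes
$\sum\mu(u)\beta_mF_\theta(um)$, summed over $u,m>y$ with $um\le x$, where
$0\le\beta_m\le\log x$. Splitting both variables dyadically and applying
Proposition~\ref{pr:sums}, with $M$ the smaller range, we bound this by
$O(xy^{-\sigma}\log^3x)$. Hence $\sum_{n\le x}\Lambda(n)F_\theta(n)=o(x)$. Discarding higher
prime powers and summing by parts gives $\sum_{p\le x}F_\theta(p)=o(\pi(x))$.
\end{proof}

\section{Existence and computability of the densities}\label{sec:compute}

We now prove Theorem~\ref{th:appl}. It suffices to treat the sequences $b_q$. Indeed, suppose
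that the automaton is strongly connected and $q_00=q_0$. This survives the change of base, since
paths through $q_0$ can be padded with zeros. In Section~\ref{sec:structure} we may then prolong
$\bu$ so that $q_01\bu=q_0$. This gives $q_0\in P$ and $a=b_{q_0}$.

\subsection{Existence}
Let $c(j;h)$ be the density of the indices $\ell$ with $n_\ell\equiv j\bmod h$. For primes it is
$\ind_{[(j,h)=1]}/\varphi(h)$, by the prime number theorem in arithmetic progressions. For
squares it is the proportion of $n\bmod h$ with $n^2\equiv j$. In both cases
\[
\sum_{j\bmod k^\lambda}c(j;k^\lambda)^2\ll\lambda^{O(1)}k^{-\lambda}.
\]
For primes this is clear. For squares, the congruence $(n-n')(n+n')\equiv0\bmod h$ has at most
$2\sum_{y\bmod h}\gcd(y,h)\le2h\sum_{u\mid h}1$ solutions.
Let $\varepsilon_\lambda$ be the total $c$-mass of the classes modulo $Dk^\lambda$ that are not
good. By Cauchy--Schwarz and \eqref{eq:avoid},
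$\varepsilon_\lambda^2\ll\lambda^{O(1)}k^{-\eta\lambda}\to0$.

Apply Lemma~\ref{le:split} and Corollary~\ref{co:cancel} on each good class. It follows that the
upper and lower densities of $\alpha$ in $b_q(n_\ell)$ are both within $\varepsilon_\lambda$ of
the sum in
\begin{equation}\label{eq:density}
d(b_q(n_\ell),\alpha)=\lim_{\lambda\to\infty}\sum_{0\le j<Dk^\lambda}c(j;Dk^\lambda)f_q(j).
\end{equation}
So the density exists and \eqref{eq:density} holds. It is computable, since the sum and
$\varepsilon_\lambda$ are computable rational numbers.

\subsection{Rationality}
We use Cobham's theorem that the density of a letter in an automatic sequence is rational
whenever it exists \cite{Cobham}, \cite[Theorem 8.4.5]{AS}. The value is found exactly by linear
algebra, from the Ces\`aro limit of the powers of the normalized incidence matrix.

Call a rational-valued $k$-automatic sequence $f$ \emph{tame} if, for all large $\lambda$, it is
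constant on each good class modulo $Dk^\lambda$. By \eqref{eq:avoid} every value of a tame
sequence has a density, so its mean value is a computable rational number. The sequences
$f_q(n)$ and $f_q(kn)$ are tame, and so are their products with rational sequences of period
$Dk^3$.

For primes, \eqref{eq:density} is the mean value of the tame sequence
$\frac{Dk}{\varphi(Dk)}\ind_{[(n,Dk)=1]}f_q(n)$, and we are done.

For squares, let $I(f)$ and $I^*(f)$ be the mean values of $f(n^2)$ and of
$\ind_{[k\nmid n]}f(n^2)$. They exist for tame $f$, because $\varepsilon_\lambda\to0$, and
\eqref{eq:density} equals $I(f_q)$. Put $f'(n)=f_q(kn)$. By \eqref{eq:normal} we have
$f_q(k^2n)=f'(k^2n)=f'(n)$. Separating the multiples of $k$ gives
$I(f_q)=I^*(f_q)+I(f')/k$ and $I(f')=I^*(f')+I(f')/k$, so
\[
I(f_q)=I^*(f_q)+\frac{I^*(f')}{k-1}.
\]
Now let $k=p^e$ with $p$ prime, and let $R(j)$ count the $n\bmod Dk^\lambda$ with $k\nmid n$ and
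$n^2\equiv j$. Such an $n$ has $p$-adic valuation $i<e$. By Hensel's lemma, a unit has as many
square roots modulo $p^t$, $t\ge3$, as modulo $p^3$. Applying this to $j/p^{2i}$ and using the
Chinese remainder theorem, we see that for $\lambda\ge3$ the number $R(j)$ is independent of
$\lambda$ and has period $Dk^3$. So for tame $f$ the number $I^*(f)$ is the mean value of the
tame sequence $Rf$, and it is a computable rational number. Together with
Theorem~\ref{th:main}, this completes the proof of Theorem~\ref{th:appl}. \qed

\begin{remark}
The integers coprime to $Dk$ form a regularly varying sequence with the same numbers
$c(j;Dk^\lambda)$ as the primes. By Lemma~\ref{le:fourier} they satisfy the conclusion of
Corollary~\ref{co:cancel}, and hence \eqref{eq:density}. So $a$ has the same logarithmic
densities along them as along the primes. This is \cite[Theorem 1.4]{ADM}.
\end{remark}

\begin{example}
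We revisit an automaton from \cite{Mu,ADM}, with $k=3$, states $q_0,q_1,q_2$ and
$\tau=\mathrm{id}$. The digit $0$ fixes every state, and the digits $1$ and $2$ send $q_0$ to
$q_1$. The digit $1$ exchanges $q_1$ and $q_2$, while $2$ fixes them. Here $P=P_0=\{q_1,q_2\}$.
The sets $\mathcal M_{q_2}$ and $\mathcal M_{q_1}$ consist of the integers with leading digit
$1$ and $2$ respectively, so $\omega_{q_2}=\log2/\log3$. For odd $n$ we have $b_{q_2}(n)=q_1$ and
$b_{q_1}(n)=q_2$. Thus along the primes the letter $q_1$ has logarithmic density $\log2/\log3$
and no density.
\end{example}

\end{document}
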